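\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\vth}{\vartheta}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\pb}{\partial_{\bar z}}
\newcommand{\bfe}{\mathbf e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\gS}{\mathfrak S}
\newcommand{\pt}[1]{\bigskip\noindent\textsl{#1}\par\nopagebreak\smallskip}

\title{\bf Large $N$ limit of the elliptic rotator:\\ convergence and singularities}
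\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the elliptic rotator on the non-commutative torus, introduced by
Olshanetsky as a formal large $N$ limit of the integrable ${\rm SL}(N,\mC)$
rotators. Its equations contain small denominators. We show that they cancel,
and deduce that for every irrational $\te$ the trajectories of the finite
rotators converge as long as the limiting trajectory exists. For $\te=1/N$ and
analytic data they converge, for a short time and at the rate $N^{-2}$, to
solutions of the modified 2d hydrodynamics. Two properties of the finite system
are lost in the limit. The trajectories remain single-valued in complex time,
but for generic smooth data they have uncountably many singular points, so they
are not meromorphic. Also, the expected Hecke transformation to the
Calogero-Moser system does not exist in the group of the non-commutative torus.
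\end{abstract}

\tableofcontents

\section{Introduction}

This paper compares the dynamics of two integrable Euler-Arnold tops. One is the
elliptic rotator ER$_N$ on ${\rm SL}(N,\mC)$ of Ref.\,\cite{RS}, which is a
Hitchin system over an elliptic curve \cite{Hi,LOZ}. The other is the rotator
ER$_\te$ on the non-commutative torus (NCT). Olshanetsky \cite{O1,O} proposed
ER$_\te$ as the large $N$ limit of ER$_N$ and gave its Lax pair and integrals.
He found that for $\te\to0$ it turns into the modified hydrodynamics (MH), where
$\bar\p^2$ takes the place of the Laplacian. He also expected that the symplectic
Hecke correspondence between ER$_N$ and the Calogero-Moser system \cite{LOZ}
persists in the limit.

Later work added an $r$-matrix and a bihamiltonian structure \cite{KLO}, and a
relativistic version \cite{LOZ2}. In these papers the limit is taken in the
coefficients of the equations. As far as we know, the convergence of trajectories
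has not been proved, and the singularities of the limit have not been studied.
The difficulty is that the equations contain the numbers $\wp(\te(m+n\tau))$,
whose arguments come arbitrarily close to the poles of $\wp$. For the ordinary
Euler equation the convergence of the matrix truncation of Ref.\,\cite{Ze} is
known \cite{Ga,MV}, but there the vorticity is real and there are no small
denominators.

We prove the following.
\begin{enumerate}
\item Let $\te$ be any irrational number and $p/N\to\te$. The trajectories of
ER$_N$ converge to the trajectory of ER$_\te$ as long as the latter exists, in
real or complex time, with an explicit rate (Theorem \ref{t1}). No Diophantine
condition is needed.
\item For $\te=1/N$ and analytic data they converge to a solution of MH, with
error $O(N^{-2})$, on a time interval independent of $N$ (Theorem \ref{t2}).
\item For every irrational $\te$ the trajectories of ER$_\te$ are single-valued.
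Outside a cubic hypersurface of data they become singular within an explicit
distance from $t=0$ (Theorem \ref{t3}). For generic smooth data the singular set
is uncountable (Theorem \ref{t4}). In contrast, generic trajectories of ER$_N$
are given by abelian functions and are meromorphic. Thus the limit destroys the
Painlev\'e property.
\item There is no Hecke transformation with values in the group of NCT between
ER$_\te$ and the Calogero-Moser system of Ref.\,\cite{O} (Theorem \ref{t5}).
\end{enumerate}

The first three results rest on a change of variables that removes the small
denominators and puts ER$_N$, ER$_\te$ and MH into one family. The third also
uses ideas from elsewhere: the factorization method \cite{RS}, and the positivity
of Donaldson's functional \cite{Do}, which here replaces Quillen's determinant
\cite{Q}. Formulas of the same shape as (\ref{tau}) are known for contact terms
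in Seiberg-Witten theory \cite{LNS,Ta}. Analytic well-posedness, and its failure
for less regular data, were shown for a different complex fluid model in
Ref.\,\cite{AO}.

\section{Elliptic rotators and the non-commutative torus}

This section fixes the notation and recalls the constructions of
Refs.\,\cite{O,KLO}.

\pt{1. Non-commutative torus.}

Fix $\tau$ with $\im\tau>0$ and put $\bfe(w)=e^{2\pi iw}$. For vectors with two
components let
$$
|x|=|x_1|+|x_2|,\quad x\times y=x_1y_2-x_2y_1,\quad \ka_x=x_1+x_2\tau,\quad
d(x)=\min_{n\in\mZ^2}|x-n|.
$$
The indices $a,b,c$ run over $\mZ^2\setminus0$ unless we say otherwise. Constants
$C$, and those implied by $\asymp$, depend only on $\tau$. Constants $C'$ may
also depend on the fixed data of a statement, but not on $N$.

The algebra $\cA_\te$ has unitary generators with $U_1U_2=\bfe(-\te)U_2U_1$. The
elements $W_a=\bfe(\te a_1a_2/2)U_1^{a_1}U_2^{a_2}$ satisfy
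$$
W_aW_b=\bfe(-\te\,a\times b/2)W_{a+b},\qquad
[W_a,W_b]=-2i\sin(\pi\te\,a\times b)W_{a+b}.
$$
It consists of the series in $1$ and the $W_a$ with rapidly decreasing
coefficients. The trace $\tr$ is the coefficient of $1$. It extends to a positive
trace on the $C^*$-completion $\bar\cA_\te$.

\pt{2. The three systems.}

Let $\te\in(0,1)$ be irrational. For $S=\sum s_aW_a$ put $JS=\sum\wp_as_aW_a$,
where $\wp_a=\wp(\te\ka_a;\tau)$. The system ER$_\te$ and its Hamiltonian are
\begin{equation}\label{er}
\p_tS=\frac{\te}{2\pi i}[S,JS],\qquad H=-\frac{\te^2}2\tr(S\,JS).
\end{equation}
In components,
\begin{equation}\label{erf}
\p_ts_c=\frac{\te^2}2\sum_{a+b=c}C_\te(a,b)(\wp_a-\wp_b)s_as_b,\qquad
C_\te(a,b)=\frac{\sin(\pi\te\,a\times b)}{\pi\te}.
\end{equation}
The time is normalized as in Ref.\,\cite{O1}. It differs from that of
Ref.\,\cite{O} by the factor $\te^2$.

For $\te=p/N$ in lowest terms we represent $U_1,U_2$ by the matrices
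${\rm diag}(\bfe(j\te))$ and $\sum_jE_{j,j+1}$, $j\in\mZ/N\mZ$, and let $\tr$ be
the normalized trace. Then $W_{a+Nn}=\pm W_a$, and a basis of ${\rm sl}(N,\mC)$
is labelled by
$$
Z_N=\{a\ne0:\ -N/2<a_1,a_2\le N/2\}.
$$
With these matrices (\ref{er}) is ER$_N$. We denote the coordinates of its
solution by $s^N_a$ and put $s_a^N=0$ for $a\notin Z_N$.

For $\te\to0$ the coefficients of (\ref{erf}) tend to those of MH,
\begin{equation}\label{mh}
\p_ts_c=\frac12\sum_{a+b=c}(a\times b)(\ka_a^{-2}-\ka_b^{-2})s_as_b .
\end{equation}
This is $\p_tS=\{\bar\p^{-2}S,S\}$ for the vorticity $S=\sum s_a\bfe(a_1x+a_2y)$,
where $\bar\p=\frac1{2\pi i}(\p_x+\tau\p_y)$ and
$\{f,g\}=-\frac1{4\pi^2}(f_xg_y-f_yg_x)$.

\pt{3. Lax pair.}

With the functions $\vf_a,f_a$ of (\ref{vf}) put
$$
L(z)=\sum s_a\vf_a(z)W_a,\qquad M(z)=-\sum s_af_a(z)W_a .
$$
By (\ref{vfb}) both series converge in norm if $\sum|s_a|d(\te a)^{-2}<\infty$.
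The residue of $L$ at $z=0$ is $S$, and $M$ is regular for $|\im z|<\im\tau$.
By (\ref{cal}), equation (\ref{er}) is equivalent to
\begin{equation}\label{lax}
\p_tL=\frac\te{2\pi i}[L,M].
\end{equation}
The quasi-periodicity of $\phi$ gives
\begin{equation}\label{qp}
\begin{aligned}
L(z+1)&=U_1^{-1}L(z)U_1,&L(z+\tau)&=U_2^{-1}L(z)U_2,\\
M(z+1)&=U_1^{-1}M(z)U_1,&M(z+\tau)&=U_2^{-1}\big(M(z)+2\pi iL(z)\big)U_2.
\end{aligned}
\end{equation}

\section{Large $N$ limit}

\pt{1. Cancellation of the small denominators.}

Let $\rho$ be the normalized theta function (\ref{rho}). We introduce new
variables $\psi_a$ by
\begin{equation}\label{psi}
s_a=r_a^2\psi_a,\qquad r_a=r_a(\te)=\rho(\te a)/\te .
\end{equation}
Here $r_a$ is an even entire function of $\te$, and $r_a(0)=\ka_a$.
By (\ref{add}),
\begin{equation}\label{key}
\te^2(\wp_a-\wp_b)\,r_a^2r_b^2=-r_{a+b}r_{a-b}.
\end{equation}
Therefore (\ref{erf}) becomes
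\begin{equation}\label{ode}
\p_t\psi=B_\te(\psi,\psi),\qquad
B_\te(\psi,\psi')_c=\sum_{a+b=c}K_\te(a,b)\psi_a\psi'_b,
\end{equation}
with the symmetric kernel
\begin{equation}\label{K}
K_\te(a,b)=-\frac{\sin(\pi\te\,a\times b)}{2\pi\te}\,
\frac{\rho(\te(a-b))}{\rho(\te(a+b))}.
\end{equation}
One small denominator is left, and the sine compensates it.

\begin{lemma}\label{l1}
$K_\te(a,b)$ extends to an even real-analytic function of $\te\in\mR$.
Put $D=|a|+|b|$. For $-1\le\te\le1$ and $j=1,2$,
\begin{align}
|K_\te(a,b)|&\le C\min(|a|,|b|)\min(|\te|^{-1},D),&
|r_a|&\le C\min(|\te|^{-1},|a|),\label{K1}\\
|\p_\te^jK_\te(a,b)|&\le CD^{4+2j},&
|\p_\te^jr_a|&\le C|a|^{2+2j}.\label{K2}
\end{align}
\end{lemma}

\begin{proof}
The bound for $r_a$ in (\ref{K1}) follows from $|\rho(x)|\asymp d(x)$, see
(\ref{rhod}). Let $c=a+b$. Since $a\times b=a\times c$, for every $n\in\mZ^2$ we
have $|\sin(\pi\te\,a\times b)|=|\sin(\pi\,a\times(\te c-n))|$. Hence
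\begin{equation}\label{sin}
|\sin(\pi\te\,a\times b)|\le\pi|a|\,d(\te c)\le C|a|\,|\rho(\te c)|,
\end{equation}
and the same holds with $|b|$ in place of $|a|$. This proves (\ref{K1}). In
particular the meromorphic function $K_\te(a,b)$ of $\te$ has no real poles. It is
even because $\rho$ is odd.

For (\ref{K2}) we take $\te$ complex, with $|\te|\le2$ and $|\im\te|\le D^{-2}$.
Let $k\in\mZ^2$, $|k|\le D$, and define $x\in\mR^2$ by $\ka_x=\te\ka_k$. Then
$\te k_2-x_2=O(D^{-1})$ and $\rho(\te k)=\bfe((\te k_2-x_2)\ka_x/2)\rho(x)$.
The exponent is bounded, so
\begin{equation}\label{cx}
|\rho(\te k)|\asymp{\rm dist}(\te\ka_k,\mZ+\tau\mZ).
\end{equation}
The zeros of $\rho(\te c)$ are the points $\te=\ka_n/\ka_c$, $n\in\mZ^2$. They
include $0$, their mutual distances are at least $1/(CD)$, and their imaginary
parts are $(c\times n)\im\tau/|\ka_c|^2$. Let $\de=\ve D^{-2}$, where $\ve$ is
small and depends only on $\tau$. A disc of radius $5\de$ about a point
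$\te_0\in[-1,1]$ then contains at most one zero, and this zero is real. So
$K_\te$ is holomorphic in the disc, and one of the circles of radii $\de$, $3\de$
about $\te_0$ is at distance at least $\de$ from all zeros. On that circle the
numerators in (\ref{K}) are bounded, $|\te|\ge\de$, and $|\rho(\te c)|\ge\de/C$ by
(\ref{cx}). Thus $|K_\te|\le C\de^{-2}$ there, and Cauchy's inequality gives the
first bound in (\ref{K2}). The second follows in the same way from
$|r_a|\le C\de^{-1}$, taking $c=a$ and $D=|a|$.
\end{proof}

Equation (\ref{ode}) is now defined for all real $\te$. For $\te=0$ it is MH.
We take as phase spaces
$$
\cR^m=\Big\{\psi:\ \|\psi\|_m=\sum|a|^m|\psi_a|<\infty\Big\},\quad m\ge1,
\qquad \gS=\bigcap_m\cR^m .
$$
For irrational $\te$ we have $1+|\wp_a|\asymp d(\te a)^{-2}$. So $\psi\in\gS$
means exactly that the vorticity $S$ and the stream function $JS$ both lie in
$\cA_\te$. The Lax pair is defined on all of $\cR^1$. From (\ref{K1}) and
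$|a+b|^m\min(|a|,|b|)\le2^m(|a|^m|b|+|a||b|^m)$ we get, for $0<\te\le1$,
\begin{equation}\label{tame}
\|B_\te(\psi,\psi')\|_m\le2^mC\te^{-1}
\big(\|\psi\|_m\|\psi'\|_1+\|\psi\|_1\|\psi'\|_m\big).
\end{equation}
Thus (\ref{ode}) is an ordinary differential equation in the Banach space $\cR^1$
with a bounded quadratic right side. It has a unique holomorphic local solution,
which depends holomorphically on the initial value $\psi^0$. Suppose that this
solution continues in $\cR^1$ along a piecewise smooth path $\G\subset\mC$
starting at $0$. If $\psi^0\in\cR^m$, then it continues along $\G$ in $\cR^m$, by
(\ref{tame}) and Gronwall's inequality.

\pt{2. Reduction to ${\rm SL}(N,\mC)$.}

\begin{lemma}\label{l2}
Let $\te=p/N$ and let $\psi'(t)\in\cR^1$ solve (\ref{ode}). Then the matrix
$\sum_ar_a^2\psi'_aW_a$, summed over all $a\ne0$, solves ER$_N$.
\end{lemma}

\begin{proof}
Since $r_a=0$ for $a\in N\mZ^2$, this matrix $S$ is traceless. Since $\wp_a$
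depends only on $a$ modulo $N$, we have
$JS=\sum_{a\notin N\mZ^2}\wp_ar_a^2\psi'_aW_a$. The identity
$r_{a+b}^2K_\te=-\frac12C_\te r_{a+b}r_{a-b}$ holds for all real $\te$ by
continuity. So
$$
\p_tS=-\frac12\sum_{a,b}C_\te(a,b)\,r_{a+b}r_{a-b}\,\psi'_a\psi'_bW_{a+b}.
$$
If $a$ or $b$ is in $N\mZ^2$, then $C_\te(a,b)=0$. Applying (\ref{key}) to the
other terms gives (\ref{er}).
\end{proof}

Put $s'_a=r_a^2\psi'_a$. The coordinate $s^N_a$ of this matrix is a sum of the
terms $\pm s'_{a+Nn}$, and $a\in Z_N$ has the least norm in its class modulo $N$.
Hence, for any sequence $s$ and any $\la\ge0$,
\begin{equation}\label{fold}
\sum e^{\la|a|}|s^N_a-s_a|\le\sum e^{\la|a|}|s'_a-s_a|
+2\sum_{a\notin Z_N}e^{\la|a|}|s_a| .
\end{equation}

\pt{3. Convergence of trajectories.}

\begin{theorem}\label{t1}
Let $\te\in(0,1)$ be irrational and $\psi^0\in\cR^1$. Let $\G$ be any path along
which the solution of ER$_\te$ continues in $\cR^1$. Let $\te_N=p/N\to\te$, and let
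$\psi^N\to\psi^0$ in $\cR^1$, with $\psi^N$ supported in $Z_N$. Then for large $N$
the solution of ER$_N$ with $s^N_a(0)=r_a(\te_N)^2\psi_a^N$ continues along $\G$,
and
$$
\ve_N:=\sup_{t\in\G}\sum_a|s_a^N(t)-s_a(t)|\to0 .
$$
If $\psi^0\in\cR^m$ with $m\ge7$, then
\begin{equation}\label{rate}
\ve_N\le C'\big(|\te-\te_N|+\|\psi^N-\psi^0\|_1+N^{-m}\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $\psi'$ solve (\ref{ode}) with parameter $\te_N$ and initial value $\psi^N$.
The difference $w=\psi'-\psi$ satisfies
\begin{equation}\label{diff}
\p_tw=B_{\te_N}(w,\psi+\psi')+(B_{\te_N}-B_\te)(\psi,\psi).
\end{equation}
Let $\beta_N$ be the supremum over $\G$ of the $\cR^1$-norm of the last term. The
kernels converge pointwise and obey (\ref{K1}), and $\psi(\G)$ is compact in
$\cR^1$. Hence $\beta_N\to0$. As long as $\|w\|_1\le1$, (\ref{tame}) and
Gronwall's inequality give
$$
\|w\|_1\le C'(\|\psi^N-\psi^0\|_1+\beta_N).
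$$
For large $N$ the right side is less than $1$. So $\psi'$ continues along the
whole of $\G$ and the bound holds there. Next,
$$
\sum|s'_a-s_a|\le C'\|w\|_1+\sum|r_a(\te_N)^2-r_a(\te)^2|\,|\psi_a| ,
$$
and the last sum tends to zero uniformly on $\G$ for the same reasons as
$\beta_N$. Lemma \ref{l2} and (\ref{fold}) with $\la=0$ give $\ve_N\to0$. If
$\psi^0\in\cR^m$, $m\ge7$, then by (\ref{K1}) and (\ref{K2}) both $\beta_N$ and the
last sum are at most $C'|\te-\te_N|$. The tail in (\ref{fold}) is at most
$C'N^{-m}$.
\end{proof}

The proof is uniform over the radii of any closed disc about $0$ on which the
limit is holomorphic.

Suppose that $|\te-p/N|\le N^{-2}$, as is the case for the convergents of $\te$. If
$\psi^N$ is the restriction of $\psi^0\in\cR^7$ to $Z_N$, then $\ve_N=O(N^{-2})$.
Convergence also holds for the plain truncation $s_a^N(0)=s_a(0)$, $a\in Z_N$.
Indeed, on $Z_N$ we have $|\te a-\te_Na|\le1/N\le d(\te_Na)$, so
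$d(\te a)\le2d(\te_Na)$. Hence $|\psi_a^N|\le C'|\psi^0_a|$, and $\psi^N\to\psi^0$
by dominated convergence.

\section{Classical limit}

\pt{1. Convergence to the modified hydrodynamics.}

The constant in (\ref{tame}) grows as $\te\to0$. The other bound in (\ref{K1}) is
uniform in $\te$ but loses one derivative, so we work with analytic data.

\begin{theorem}\label{t2}
Let $A_0=\sum e^{\la_0|a|}|s_a^0|<\infty$ for some $\la_0>0$. Consider ER$_N$ with
$\te=1/N$ and $s_a^N(0)=s_a^0$ for $a\in Z_N$. These solutions, and the solution
$s(t)$ of MH with $s(0)=s^0$, are holomorphic for $|t|<T=\la_0/(CA_0)$. In this
disc
$$
\sum e^{\la_0|a|/8}|s_a^N(t)-s_a(t)|\le C'N^{-2}.
$$
\end{theorem}

\begin{proof}
Put $[\psi]_\la=\sum|a|e^{\la|a|}|\psi_a|$. By (\ref{K1}) there is $C_0$ with
$|a+b|\,|K_\te(a,b)|\le C_0D|a||b|$ for all $\te\in[0,1]$. Hence, for $\la\ge0$ and
$j\ge0$,
\begin{equation}\label{an}
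\p_\la^j[B_\te(\psi,\psi')]_\la\le C_0\,\p_\la^{j+1}\big([\psi]_\la[\psi']_\la\big).
\end{equation}
Let $\psi$ be the power series in $t$ that solves (\ref{ode}) with $\te=0$ and
$\psi_a(0)=s_a^0/\ka_a^2$. Let $\psi'$ be the one with $\te=1/N$, where
$\psi'_a(0)=s_a^0/r_a^2$ on $Z_N$ and $\psi_a'(0)=0$ elsewhere. On $Z_N$ we have
$|r_a|\asymp|a|$, so both initial values have $[\,\cdot\,]_{\la_0}\le A:=CA_0$.
Since $r_a$ and $K_\te$ are even in $\te$, (\ref{K2}) gives
\begin{equation}\label{ev}
|r_a-\ka_a|\le C\te^2|a|^6,\qquad|K_\te-K_0|\le C\te^2D^8 .
\end{equation}
In particular $[\psi'(0)-\psi(0)]_{\la_0/2}\le C'N^{-2}$.

We first bound either series by a majorant. Let $v_0(\la)$ be the norm
$[\,\cdot\,]_\la$ of its initial value, and let $v=\sum v_n(\la)t^n$ be the formal
solution of $\p_tv=C_0\p_\la(v^2)$. By (\ref{an}) and induction, $v_n$ and its
$\la$-derivatives dominate the norm of the $n$-th Taylor coefficient and its
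$\la$-derivatives, for $0\le\la<\la_0$. The series $v$ is the formal limit of the
iteration $v\mapsto v_0(\la+2C_0tv)$ started at $0$. The iterates have
non-negative coefficients. They do not exceed $A$ for $\la=3\la_0/4$ and
$t=T:=\la_0/(8C_0A)$. So both series converge for $|t|<T$, and their sums satisfy
$[\,\cdot\,]_{3\la_0/4}\le A$.

Now let $w=\psi'-\psi$. On a ray from $0$ put $\sigma=|t|$,
$\la(\sigma)=\la_0/2-2C_0A\sigma\ge\la_0/4$ and $E(\sigma)=[w]_{\la(\sigma)}$. This
function is locally Lipschitz. By (\ref{diff}), (\ref{an}) and (\ref{ev}), almost
everywhere
$$
\frac{dE}{d\sigma}\le-2C_0A\,\p_\la[w]_\la
+C_0\,\p_\la\big([w]_\la[\psi+\psi']_\la\big)+C'N^{-2}\le C'(E+N^{-2}).
$$
Thus $[w]_{\la_0/4}\le C'N^{-2}$. Finally
$|s'_a-s_a|\le C|a|^2|w_a|+CN^{-2}|a|^7|\psi_a|$. Lemma \ref{l2} and (\ref{fold})
with $\la=\la_0/8$ finish the proof.
\end{proof}

\pt{2. Non-analytic data.}

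The analytic norm $A_0$ cannot be replaced by a Gevrey or Sobolev norm. Take
$S^0=\bfe(x)+\ve\,\bfe(ny)$ in (\ref{mh}). The Taylor series of the solution
contains only the modes $(j,kn)$ with $j,k\ge0$. The row $k=0$ is constant, and
the row $k=1$ obeys $\p_ts_{(j+1,n)}=n(1-(j+n\tau)^{-2})s_{(j,n)}$. So
$$
s_{(j,n)}(t)=\ve\,\frac{(nt)^j}{j!}\prod_{m=0}^{j-1}\big(1-(m+n\tau)^{-2}\big).
$$
The products tend to $1$ as $n\to\infty$, uniformly in $j$. Hence
$\sum|s_a(t)|\ge\ve e^{n|t|}/2$ for large $n$. Let $\ve=e^{-n/\log n}$. The data
then tend to the steady flow $\bfe(x)$ in every norm $\sum e^{|a|^\alpha}|s_a|$,
$\alpha<1$. At any fixed $t\ne0$, the norms of those solutions that reach $t$ tend
to infinity.

\section{Singularities in complex time}

\pt{1. The linear problem.}

In this part and the next we treat ER$_\te$ on $\cR^1$ and ER$_N$ together. A
\emph{section} is a smooth function $X(z)$, with values in $\bar\cA_\te$ or in the
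matrices, such that
$$
X(z+1)=U_1^{-1}X(z)U_1,\qquad X(z+\tau)=U_2^{-1}X(z)U_2 .
$$
We write $\int X$ for the integral of $\tr X$ over $\mC/(\mZ+\tau\mZ)$ with respect
to the Euclidean area.

Fix a smooth real function $\chi$ of $\im z$ that vanishes near $\im z=0$ and
satisfies $\chi(z+\tau)=\chi(z)+1$. Along a trajectory put
$$
X=\frac\te{2\pi i}M-\te\chi L,\qquad\Phi=\te(\pb\chi)L_0,\qquad L_0=L|_{t=0}.
$$
Both are smooth near $z=0$, so by (\ref{qp}) they are sections. We have
$\p_tL=[L,X]$ and $\pb X=-\te(\pb\chi)L$. Define an invertible section $G$ along
the path in $t$ by $\p_tG=GX$, $G|_{t=0}=1$. Then $GLG^{-1}$ is constant in $t$,
and $\p_t(\pb G\,G^{-1})=G(\pb X)G^{-1}$. This gives
\begin{equation}\label{lin}
L=G^{-1}L_0G,\qquad\pb X=-G^{-1}\Phi G,\qquad\pb G=-t\Phi G .
\end{equation}

Suppose that two paths end at the same point $t$ and give $G_1$ and $G_2$. By
(\ref{lin}), $g=G_1^{-1}G_2$ is a holomorphic section. Its coefficient
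$\tr(W_{-a}g)$ is an entire function of $z$ with the unitary multipliers
$\bfe(\te a_2)$ and $\bfe(-\te a_1)$. It is therefore constant, and it is zero
unless $\te a\in\mZ^2$. So $g$ is a constant scalar, and the two values of $L$
coincide.

Thus \emph{the trajectory is single-valued} on the domain $\Omega\subset\mC$ of all
points to which it can be continued in the phase space. We call
$\mC\setminus\Omega$ its singular set.

\pt{2. Tau-function and lifespan.}

The singularities are detected by the quadratic function
$$
Y=\p_\tau H=-\frac{\te^2}2\tr\big(S\,(\p_\tau J)S\big),
$$
where $\wp(\te(a_1+a_2\tau);\tau)$ is differentiated at fixed $\te$ and $a$. By
(\ref{vfb}), $Y$ is continuous on $\cR^1$. We write $Y(t)$ for its value on the
trajectory, and $\dot Y=\p_tY(0)$. This is a continuous cubic form in the initial
value. Put
$$
P=\int\Phi^*\Phi\le C\te^2\sum|s_a(0)|^2d(\te a)^{-2}.
$$

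\begin{theorem}\label{t3}
There is a real harmonic function $\cT$ on $\Omega$ with $\cT(0)=0$ and
\begin{equation}\label{tau}
\cT(t)\le P|t|^2,\qquad\p_t^2\cT=\frac1{2i}Y(t)+{\rm const}.
\end{equation}
If $\dot Y\ne0$, the radius $R$ of the largest disc about $0$ in $\Omega$ satisfies
\begin{equation}\label{life}
R\le12P/|\dot Y| .
\end{equation}
For every irrational $\te$ the form $\dot Y$ is not identically zero.
\end{theorem}

\begin{proof}
Let $\cF\ge0$ be the functional of Appendix A. Put $h=G^*G$ and
$\cT=P|t|^2-\cF(h)$. Multiplying $G$ by a constant scalar does not change
$\cF(h)$, so $\cT$ is single-valued. Since $G$ is holomorphic in $t$, (\ref{lin})
gives
$$
h^{-1}\p_th=X,\qquad h^{-1}\p_zh=G^{-1}\big(\p_zG\,G^{-1}-\bar t\,\Phi^*\big)G .
$$
By (\ref{dF}) and (\ref{lin}), $\p_t\cF(h)=P\bar t-\int\Phi\,\p_zG\,G^{-1}$. Hence
$\p_t\cT=\int\Phi\,\p_zG\,G^{-1}$ is holomorphic, and $\cT$ is harmonic.
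Differentiating once more,
$$
\p_t^2\cT=\int\Phi\,G(\p_zX)G^{-1}=\te\int(\pb\chi)L\,\p_zX .
$$
The part $-\te\chi L$ of $X$ contributes only through $\tr L^2$ and its
$z$-derivative, and these do not depend on $t$. The function $\tr(L\,\p_zM)$ is
holomorphic and $1$-periodic in the strip $0<\im z<\im\tau$. Let $\oint$ be the
integral over a horizontal period in this strip. Up to a constant,
$$
\p_t^2\cT=\frac{\te^2}{2\pi i}\cdot\frac i2\oint\tr(L\,\p_zM)\,dz .
$$
By (\ref{per}) the integral is $\pi i\tr(S\,(\p_\tau J)S)$ plus a multiple of the
conserved quantity $\tr S^2$. This proves (\ref{tau}).

In a disc $|t|<R$ write $\cT=2\operatorname{Re}F$, where $F=\sum_{n\ge1}F_nt^n$.
Carath\'eodory's inequality $|F_n|R^n\le2\sup\operatorname{Re}F$ gives
$|F_3|R^3\le PR^2$. Since $|F_3|=|\dot Y|/12$, we obtain (\ref{life}).

Finally, let $S=W_a+W_b+W_c$ with $a+b+c=0$ and $a\times b\neq0$. By (\ref{erf}),
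$$
\dot Y=-\te^4C_\te(a,b)\sum_{\rm cyclic}(\wp_a-\wp_b)\,\p_\tau\wp_c ,
$$
and $C_\te(a,b)\ne0$. The cyclic sum is the value at $(\te a,\te b)$ of a function
on $(\mR^2/\mZ^2)^2$ that is continuous away from the poles. At the point
$((\de,0),(0,\de))$ this function is asymptotic to
$6\de^{-4}\tau^{-2}(1+\tau)^{-2}$ as $\de\to0$. The points $(\te a,\te b)$ with
$a\times b\ne0$ are dense, so $\dot Y\ne0$ for some $a,b$.
\end{proof}

The function $\cT$ plays the role of the logarithm of the modulus of a
tau-function. In the setting of Theorem \ref{t1}, let $R_N$ be the distance from
$0$ to the nearest pole of the solution of ER$_N$. If $\dot Y\ne0$, then
\begin{equation}\label{poles}
R\le\liminf R_N\le\limsup R_N\le12P/|\dot Y| .
\end{equation}
The first inequality is Theorem \ref{t1}. For the last one, note that $Y$ for
ER$_N$ is a sum of terms $\psi'_a\psi'_b$, $a+b\in N\mZ^2$, with bounded
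coefficients. The terms with $a+b\ne0$ have $|a|+|b|\ge N$ and disappear in the
limit. So $Y(t)$ converges uniformly near $t=0$, and $\dot Y$ converges. The
numbers $P$ converge by dominated convergence, and (\ref{life}) applies to each
$N$.

\pt{3. Loss of the Painlev\'e property.}

\begin{theorem}\label{t4}
Let $\te\in(0,1)$ be irrational. For all $\psi^0$ outside a meagre subset of the
Fr\'echet space $\gS$, the singular set of the trajectory of ER$_\te$ is
uncountable. In particular, the trajectory is not a meromorphic function on $\mC$
with values in $\cR^1$.
\end{theorem}

The idea is that multiplying $S$ by a number $\la$ moves a pole from $t_0$ to
$t_0/\la$. NCT contains almost central elements that are far from scalars, and
multiplying by them spreads the pole out. We make this precise for second
variations.

Call a \emph{lasso} a polygonal path $\G$ from $0$, with vertices in
$\mathbb Q+i\mathbb Q$, that ends by going once counterclockwise around the
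boundary $\gamma$ of a square. Let $O_\G\subset\gS$ be the open set of data whose
trajectory continues along $\G$. On $O_\G$ we have the holomorphic functions
$$
n_j=\frac1{2\pi i}\int_\gamma t^jY(t)\,dt,\qquad j=1,2,3 .
$$
The trajectory starting at $\la\psi^0$ is $\psi_\la(t)=\la\psi(\la t)$. Since
$Y(t)$ is single-valued, for $\la$ near $1$
\begin{equation}\label{hom}
n_j(\la\psi^0)=\la^{1-j}n_j(\psi^0).
\end{equation}

\begin{lemma}\label{l3}
Let $\psi^0\in O_\G$ have finite support. Let $p/q$ run through the convergents of
$\te$, put $l=(2q,0)$, and consider the data
$$
\sum s_a^0\,(W_a+\ve_+W_{a+l}+\ve_-W_{a-l}).
$$
Write $\p_\pm$ for $\p/\p\ve_\pm$ at $\ve_+=\ve_-=0$. As $q\to\infty$,
$$
\p_\pm n_j\to0,\qquad\p_+\p_-n_j\to j(j-1)n_j .
$$
\end{lemma}

\begin{proof}
Put $\de=\te l-(2p,0)$, so that $\de\to0$. By (\ref{rhop}), for integer $\alpha$,
\begin{equation}\label{ph}
\rho(\te(b+\alpha l))=\bfe(\alpha p\te b_2)\,\rho(\te b+\alpha\de).
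\end{equation}
We shift the first variations back to the origin, and denote the second one by
$\eta$:
$$
\xi_b^\pm=\bfe(\pm2p\te b_2)\,\p_\pm\psi_{b\pm l},\qquad\eta=\p_+\p_-\psi .
$$
The index of $\xi^\pm$ runs over all of $\mZ^2$, with $\xi^\pm_{\mp l}=0$.
Differentiate (\ref{ode}) and use (\ref{ph}). The phases cancel, and we get
\begin{align}
\p_t\xi_c^\pm&=2\sum_{a+b=c}K^{0,\pm1}(a,b)\,\psi_a\xi_b^\pm,\label{v1}\\
\p_t\eta_c&=2B_\te(\psi,\eta)_c+2\sum_{a+b=c}K^{1,-1}(a,b)\,\xi_a^+\xi_b^-,\label{v2}
\end{align}
where
$$
K^{\alpha,\beta}(a,b)=-\frac{\sin\pi\big(\te\,a\times b+\de\times(\alpha b-\beta a)\big)}{2\pi\te}\,
\frac{\rho(\te(a-b)+(\alpha-\beta)\de)}{\rho(\te(a+b)+(\alpha+\beta)\de)} .
$$
This kernel is set to zero when $a+b+(\alpha+\beta)l=0$. It has the same modulus
as $K_\te(a+\alpha l,b+\beta l)$. For fixed $a,b$ with $a+b\ne0$ it tends to
$K_\te(a,b)$, and the limit is zero if $a=0$ or $b=0$.

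We need bounds independent of $q$. By (\ref{K1}), $|K^{0,\pm1}(a,b)|\le C'|a|$. We
claim also that, with $c=a+b$,
\begin{equation}\label{K3}
|K^{1,-1}(a,b)|\le C'(|a|+|c|).
\end{equation}
If $|c|>q$, this follows from (\ref{K1}), since $|a+l|\le|a|+2|c|$. If
$0<|c|\le q$, then $|\de|\le2d(\te c)$, because convergents are best
approximations. By (\ref{sin}) the sine is then at most
$\pi(|a|+2|c|)d(\te c)$, and (\ref{K3}) follows again.

The initial values are $\xi_b^\pm(0)=\te^2s_b^0/\rho(\te b\pm\de)^2$. They have a
fixed finite support and tend to $\psi_b^0$. Since $\psi(t)\in\gS$, equation
(\ref{v1}) and Gronwall's inequality bound $\sum_b(1+|b|)^m|\xi^\pm_b|$ for every
$m$, uniformly in $q$ and $t\in\G$. By dominated convergence we may therefore
replace the kernels by their limits in the components $c\ne0$ of (\ref{v1}) and
(\ref{v2}). The errors tend to zero in $\cR^1$, uniformly on $\G$, and the terms
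with $\xi_0^\pm$ drop out. The limiting equations are those for the first and
second $\la$-derivatives of $\psi_\la$ at $\la=1$. By Gronwall's inequality,
$$
(\xi_b^\pm)_{b\ne0}\to\p_\la\psi_\la|_{\la=1},\qquad
\eta\to\p_\la^2\psi_\la|_{\la=1}
$$
in $\cR^1$, uniformly on $\G$.

Now $Y=\sum y(\te a)\psi_a\psi_{-a}$, where
$y(x)=-\rho(x)^4\p_\tau\wp(\ka_x)/2\te^2$ is even, bounded and continuous, and
$y(0)=0$. The sequence $\psi$ is concentrated near $0$ and $\p_\pm\psi$ near
$\pm l$, so $\p_\pm Y\to0$. Using (\ref{ph}) once more,
$$
\p_+\p_-Y=2\sum_ay(\te a)\psi_{-a}\eta_a
+2\sum_{b\in\mZ^2}y(\te b+\de)\,\xi_b^+\xi_{-b}^-
\ \longrightarrow\ \p_\la^2Y(\psi_\la)|_{\la=1},
$$
because the term $b=0$ tends to zero. It remains to integrate over $\gamma$ and
to use (\ref{hom}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Suppose that $\dot Y\ne0$ and that $\mC\setminus\Omega$ is at most countable. Let
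$\Sigma$ be the set of points near which $\cT$ has no harmonic extension. Since
$\Omega$ is dense, $\cT$ extends to $\mC\setminus\Sigma$ and still satisfies
$\cT\le P|t|^2$. If $\Sigma$ were empty, the proof of (\ref{life}) would apply to
discs of any radius, which is impossible. So $\Sigma$ is non-empty, closed and at
most countable. It therefore has an isolated point $t_0$, and $t_0\neq0$.

By B\^ocher's theorem \cite{ABR}, a harmonic function that is bounded above on a
punctured disc about $t_0$ equals $\mu\log|t-t_0|$ plus a function harmonic in the
disc. For $\cT$ we have $\mu\ne0$, since $t_0\in\Sigma$. By (\ref{tau}), near $t_0$
$$
Y(t)=-i\mu\,(t-t_0)^{-2}+\text{a holomorphic function}.
$$
All but countably many squares centred at $t_0$ have their boundary in $\Omega$.
Take a small one, move it slightly to make its vertices rational, and join it to
$0$ in $\Omega$. For this lasso $n_j=-i\mu jt_0^{j-1}$. So $\psi^0$ lies in
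$$
V_\G=\{\psi^0\in O_\G:\ 4n_1n_3=3n_2^2,\ n_2\ne0\}.
$$

There are countably many lassos, and the set $\dot Y=0$ is nowhere dense by
Theorem \ref{t3}. It is enough to show that each $V_\G$ is nowhere dense. It is
closed in an open set, so we need only show that it has no interior point. If it
had one, it would have one with finite support. At that point
$\p_+\p_-(4n_1n_3-3n_2^2)=0$ for all large $q$. But by Lemma \ref{l3} this
derivative tends to
$$
24n_1n_3-12n_2^2=6n_2^2\ne0 .
$$
This contradiction proves the theorem.
\end{proof}

\section{Symplectic Hecke correspondence}

The bundle of ER$_\te$ has the transition functions $U_1$, $U_2$, up to scalar
factors. The Calogero-Moser system on NCT of Ref.\,\cite{O} comes from the bundle
with $g_1=1$, $g_2=\exp\mathbf u$, where the coordinate $\mathbf u$ is a function
of $U_1$. For finite $N$ the Hecke correspondence is a gauge transformation
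$\Xi(z)$, invertible away from the marked point, that intertwines the two pairs of
transition functions \cite{LOZ}. On NCT it meets a topological obstruction, which
is absent for the connected group ${\rm GL}(N,\mC)$.

\begin{theorem}\label{t5}
Let $\te$ be irrational, and let $\Delta\subset\mC$ be the preimage of a finite
subset of $\mC/(\mZ+\tau\mZ)$. Suppose that a continuous map $\Xi$ from
$\mC\setminus\Delta$ to the invertible elements of $\bar\cA_\te$ satisfies
$$
\Xi(z+1)=c_1(z)U_1^{-1}\Xi(z)g_1(z),\qquad
\Xi(z+\tau)=c_2(z)U_2^{-1}\Xi(z)g_2(z)
$$
with scalar $c_1,c_2$. Then neither $g_j(z)$ is an exponential in $\bar\cA_\te$,
and $g_2(z)$ is not a function of $U_1$. In particular, no such $\Xi$ leads to the
Calogero-Moser bundle.
\end{theorem}

\begin{proof}
By Ref.\,\cite{PV}, $K_1(\bar\cA_\te)$ is the free abelian group with the basis
$[U_1],[U_2]$. The set $\mC\setminus\Delta$ is connected, so the class $[\Xi(z)]$
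is constant. Hence $[g_j(z)]=[U_j]$. An exponential has class zero, and the class
of an invertible function of $U_1$ is a multiple of $[U_1]$.
\end{proof}

This excludes the correspondence as a gauge transformation. It does not exclude a
symplectomorphism of some other kind.

\section{Conclusion}

Four questions remain open.

$\bullet$ We have not determined the shape of the singular set, nor whether the
trajectory continues across it in a space larger than $\cR^1$. For $S(0)=U_1+U_2$
the domain $\Omega$ is invariant under rotations. So this trajectory is either
entire or has a circle as its natural boundary.

$\bullet$ Theorem \ref{t2} is local in time. We do not know whether the
convergence lasts as long as the solution of MH stays analytic.

$\bullet$ The cancellation (\ref{sin}) needs the same $\te$ in the commutator and
in the inertia tensor. Our results do not cover the models with independent
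parameters of Ref.\,\cite{KLO}, or the higher flows.

$\bullet$ By Theorem \ref{t5}, a many-body system gauge equivalent to ER$_\te$ must
have transition functions in the classes $[U_1]$ and $[U_2]$. It is not clear
whether they can be chosen to commute.

\section{Appendix}

\subsection{Appendix A. Donaldson's functional.}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The construction of Ref.\,\cite{Do} needs only a $C^*$-algebra with a positive
trace, as we now check. On the convex set of positive invertible sections $h$
consider the one-form
\begin{equation}\label{dF}
\de\cF=\int\pb(h^{-1}\de h)\;h^{-1}\p_zh .
\end{equation}
For a family with two parameters put $\alpha_j=h^{-1}\p_jh$ and $A=h^{-1}\p_zh$.
Then $\p_1\alpha_2-\p_2\alpha_1=-[\alpha_1,\alpha_2]$ and
$\p_jA=\p_z\alpha_j+[A,\alpha_j]$. The exterior derivative of (\ref{dF}) is
therefore
$$
\int\Big(-A\,\pb[\alpha_1,\alpha_2]+\pb\alpha_2\,[A,\alpha_1]-\pb\alpha_1\,[A,\alpha_2]\Big)
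+\int\big(\pb\alpha_2\,\p_z\alpha_1-\pb\alpha_1\,\p_z\alpha_2\big).
$$
The first integral vanishes by cyclicity of the trace, and the second by
integration by parts. So (\ref{dF}) defines a functional $\cF$ with $\cF(1)=0$. It
does not change when $h$ is multiplied by a positive constant.

By the holomorphic functional calculus, $\zeta=\log h$ is a self-adjoint section.
Integrate (\ref{dF}) along $e^{s\zeta}$, using
$e^{-s\zeta}\p_ze^{s\zeta}=\int_0^se^{-\sigma\zeta}(\p_z\zeta)e^{\sigma\zeta}d\sigma$.
This gives
$$
\cF(h)=\int_0^1(1-\sigma)\Big(\int Q_\sigma^*Q_\sigma\Big)d\sigma\ge0,\qquad
Q_\sigma=e^{-\sigma\zeta/2}(\p_z\zeta)e^{\sigma\zeta/2}.
$$

\subsection{Appendix B. Elliptic functions.}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

For the classical formulae see Refs.\,\cite{W,LOZ}.

\pt{Theta function.}

The odd theta function $\vth$ has simple zeros exactly on $\mZ+\tau\mZ$. It
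satisfies $\vth(u+1)=-\vth(u)$ and $\vth(u+\tau)=-\bfe(-u-\tau/2)\vth(u)$. Put
\begin{equation}\label{rho}
\rho(x)=\bfe(x_2\ka_x/2)\,\vth(\ka_x)/\vth'(0),\qquad x\in\mC^2 .
\end{equation}
Then
\begin{equation}\label{rhop}
\rho(x_1+1,x_2)=-\bfe(x_2/2)\rho(x),\qquad\rho(x_1,x_2+1)=-\bfe(-x_1/2)\rho(x).
\end{equation}
So $|\rho|$ is periodic on $\mR^2$. Since $\rho(x)\sim\ka_x$ near $0$,
\begin{equation}\label{rhod}
|\rho(x)|\asymp d(x),\qquad x\in\mR^2 .
\end{equation}
The Weierstrass addition formula reads
\begin{equation}\label{add}
\wp(\ka_x)-\wp(\ka_y)=-\frac{\rho(x+y)\rho(x-y)}{\rho(x)^2\rho(y)^2},
\end{equation}
because the quadratic exponents in (\ref{rho}) cancel.

\pt{Functions in the Lax pair.}

The function $\phi(u,z)=\vth(u+z)\vth'(0)/(\vth(u)\vth(z))$ is symmetric and
$1$-periodic in each argument, and $\phi(u,z+\tau)=\bfe(-u)\phi(u,z)$. It obeys
Calogero's equation
\begin{equation}\label{cal}
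\phi(u,z)\p_v\phi(v,z)-\phi(v,z)\p_u\phi(u,z)=(\wp(u)-\wp(v))\phi(u+v,z).
\end{equation}
With $x=\te a$ put
\begin{equation}\label{vf}
\vf_a(z)=\bfe(x_2z)\phi(\ka_x,z),\qquad
f_a(z)=\bfe(x_2z)\,\p_u\phi(u,z)|_{u=\ka_x}.
\end{equation}
These functions, as well as $\wp_a$ and $\p_\tau\wp_a$, depend only on $x$ modulo
$\mZ^2$. Reducing $x$ to $[-\frac12,\frac12]^2$ we find
\begin{equation}\label{vfb}
\vf_a=O(d(\te a)^{-1}),\qquad f_a,\ \wp_a,\ \p_\tau\wp_a=O(d(\te a)^{-2}),
\end{equation}
locally uniformly in $z$ away from the poles. The function $f_a$ has no poles at
$z\in\mZ$, since the residue of $\phi$ there does not depend on $u$.

\pt{A period integral.}

Let $k(w)=-2\pi i/(1-\bfe(w))$. For $0<\im z<\im\tau$, Kronecker's expansion
$\phi(u,z)=\sum_nk(u+n\tau)\bfe(nz)$ gives
$$
\vf_a=\sum_\nu k(w_\nu)\bfe(\nu z),\qquad f_a=\sum_\nu k'(w_\nu)\bfe(\nu z),
\qquad\nu\in x_2+\mZ,\quad w_\nu=x_1+\nu\tau .
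$$
Integrating over a horizontal period,
$$
\oint(\vf_{-a}\p_zf_a+\vf_a\p_zf_{-a})\,dz
=2\pi i\sum_\nu\nu\big(k(-w_\nu)k'(w_\nu)-k(w_\nu)k'(-w_\nu)\big).
$$
The sum on the right is $\p_\tau\sum_\nu k(w_\nu)k(-w_\nu)$. We have
$k(w)k(-w)=-\pi^2/\sin^2\pi w$, and
$\sum_n\pi^2/\sin^2\pi(u+n\tau)=\wp(u)+e_0(\tau)$ with $e_0$ independent of $u$.
Therefore
\begin{equation}\label{per}
\oint(\vf_{-a}\p_zf_a+\vf_a\p_zf_{-a})\,dz=-2\pi i\,\big(\p_\tau\wp_a+e_0'(\tau)\big).
\end{equation}

\end{document}
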